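# The anisotropic Calderón problem for Maxwell's equations: a counterexample at one frequency, and analytic uniqueness at two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that boundary measurements at one frequency do not determine an anisotropic electromagnetic medium up to diffeomorphism. The counterexamples are explicit, can be real-analytic, and can be arbitrarily close to the vacuum. We then show that measurements at any two non-resonant frequencies, on one boundary patch, determine every real-analytic medium up to diffeomorphism. No relation between permittivity and permeability is assumed. If the permeability is known, one frequency determines a piecewise analytic anisotropic permittivity, with unknown interfaces and no gauge freedom.

## 1. Introduction

Let $M$ be a compact connected oriented 3-manifold with boundary. A *medium* is a pair of Riemannian metrics $(g,h)$. Its permittivity and permeability are the Hodge stars $\varepsilon=*_g$ and $\mu=*_h$ on 1-forms. Maxwell's equations at frequency $\omega>0$ are
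$$dE=i\omega\mu H,\qquad dH=-i\omega\varepsilon E. \tag{1.1}$$
In oriented coordinates we identify 1-forms and 2-forms with vectors. Then $d$ in (1.1) is the curl, and $\varepsilon=(\det g)^{1/2}g^{-1}$ and $\mu=(\det h)^{1/2}h^{-1}$ are arbitrary real symmetric positive definite matrices. The medium is *birefringent* if $g$ and $h$ are not conformal.

Let $\iota^*$ denote the tangential trace. We call $\omega$ *non-resonant* if (1.1) with $\iota^*E=0$ has only the zero solution. This excludes a discrete set, and all frequencies at which data are given are assumed non-resonant. For a nonempty open set $\Gamma\subset\partial M$, the data are
$$\Lambda^{\omega,\Gamma}:\ \iota^*E\mapsto \iota^*H|_\Gamma,\qquad \iota^*E\in C_c^\infty(\Gamma).$$
They do not change if the medium is pulled back by a diffeomorphism fixing $\Gamma$ pointwise. The anisotropic Calderón problem for Maxwell's equations asks whether this is the only obstruction to uniqueness.

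### Previous results

Ola, Päivärinta and Somersalo [16] proved uniqueness for isotropic media. The global anisotropic results that I know of all exclude birefringence:

- Kenig, Salo and Uhlmann [6] treat $g,h$ conformal to one known admissible metric.
- Kurylev, Lassas and Somersalo [9] treat $g$ conformal to $h$, with time-domain data.
- Liu [13] treats analytic media described by one metric and two scalar parameters, and recovers either the metric or the parameters.

For independent $\varepsilon$ and $\mu$, Holman and Torega [5] determine the two induced metrics on $\partial M$, and the full boundary values where these metrics are not proportional. They also consider normal derivatives; see Remark 3.1. Arens and Sylvester [2] showed that the kernel of the problem linearized at the vacuum is described by four functions. Three come from diffeomorphisms, and they left the role of the fourth open.

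For the conductivity equation, analytic uniqueness was proved in [12, 11], and smooth uniqueness has recently been announced [17]. Piecewise analytic scalar conductivities were treated by Kohn and Vogelius [7]. There are piecewise constant and piecewise polynomial anisotropic results under conditions on the interfaces [1, 20]. For counterexamples concerning scalar equations at nonzero frequency, see [21].

### New results

Write $r=|x|$ and $\hat x=x/r$.

**Theorem 1 (non-uniqueness).** *Let $\omega$ be non-resonant for the vacuum $\varepsilon=\mu=I$ in the ball $B_R$. Let $m\in C^\infty(\overline{B_R})$ be positive and radial, with $m(R)=1$ and $m'(R)=0$. Put*
$$\psi=\frac{m'}{2\omega m},\qquad s(r)=r-\frac{\arctan\psi(r)}{\omega},$$
*and assume $s'>0$, as holds when $m$ is $C^2$-close to $1$. Then the smooth medium*
$$\mu=mI,\qquad \varepsilon=\frac{1+\psi^2}{m}\left(\frac{s^2}{r^2s'}\,\hat x\hat x^T+s'\,(I-\hat x\hat x^T)\right) \tag{1.2}$$
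*has the same map $\Lambda^{\omega,\partial B_R}$ as the vacuum. It is analytic if $m$ is. If $m\not\equiv1$, it is birefringent, and hence is not a pullback of the vacuum.*

*Moreover, suppose a smooth medium on $M$ is the vacuum in some coordinate ball, and $\omega$ is non-resonant for it. Then it has arbitrarily $C^\infty$-small perturbations, supported in that ball, which have the same map $\Lambda^{\omega,\partial M}$ and are not pullbacks of it.*

So the fixed-frequency problem has a negative answer. In particular, the extra kernel of [2] contains tangent vectors to curves of exactly invisible media.

In the next two theorems the coefficients do not depend on the frequency.

**Theorem 2 (analytic media).** *Let $(M_j,g_j,h_j)$, $j=1,2$, be real-analytic up to the boundary. Let $\Gamma$ be a nonempty connected open subset of both boundaries, identified by an orientation-preserving analytic diffeomorphism. Suppose that $\Lambda_1^{\omega,\Gamma}=\Lambda_2^{\omega,\Gamma}$ and that one of the following holds:*

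*(i) the data also agree at a second frequency $\omega'\ne\omega$;*

*(ii) the metrics induced on $\Gamma$ by $g_1$ and $h_1$ are not proportional at some point;*

*(iii) $g_j$ is conformal to $h_j$ for $j=1,2$.*

*Then there is an analytic diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_\Gamma=\mathrm{id}$, $\Phi^*g_2=g_1$ and $\Phi^*h_2=h_1$.*

Now let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $\Gamma$ be a nonempty smooth open part of $\partial\Omega$. Coefficients are bounded and uniformly positive definite. A coefficient is *piecewise analytic* if there is a compact subanalytic set $Z$ of dimension at most 2 such that, on each component $C$ of $\Omega\setminus Z$, it is the restriction of a function analytic near $\overline C$. *Piecewise smooth* is defined in the same way. The set $Z$ is unknown and may depend on the coefficient.

**Theorem 3 (piecewise analytic media).** *Let $\varepsilon_1,\varepsilon_2$ be piecewise analytic matrix functions on $\Omega$.*

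*(a) If $\mu_1=\mu_2$ is a piecewise smooth matrix function and the data on $\Gamma$ agree at one frequency, then $\varepsilon_1=\varepsilon_2$ a.e.*

*(b) If $\mu_1,\mu_2$ are piecewise analytic scalars and the data on $\Gamma$ agree at two frequencies, then $\varepsilon_1=\varepsilon_2$ and $\mu_1=\mu_2$ a.e.*

By Theorem 1, the number of frequencies in Theorems 2(i) and 3(b) is optimal, and Theorem 2(ii) is false for smooth media. I do not settle whether two frequencies determine every smooth medium. They do determine its Taylor series at the boundary, up to diffeomorphism (Theorem 5.1 and Lemma 6.1).

### Method

The starting point is the idea of Kuan, Lin and Sini [8], which builds on [14]. They replace complex geometrical optics solutions by oscillating-decaying solutions, obtained from an elliptic reduction, and bring these into the interior by Runge approximation. Their solutions come in two types, in which one of $E,H$ exceeds the other by a power of the large parameter. They use each type separately to locate an obstacle in a known medium.

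We construct both types for arbitrary $\varepsilon,\mu$ and insert all four pairings into a new identity, (5.2). This identity isolates the displacement of $\varepsilon$ relative to $\mu$, which is the mechanism behind Theorem 1.

## 2. Standard facts

For $u=(E,H)$ and a pair of 2-forms $J=(J',J'')$, put
$$Pu=(dH+i\omega\varepsilon E,\ dE-i\omega\mu H),\qquad \langle J,u\rangle=\int J'\wedge E+J''\wedge H .$$
All pairings and dot products are bilinear. For two media on the same region, Stokes' theorem gives
$$\begin{aligned}\langle P_1u_1,u_2\rangle-\langle P_2u_2,u_1\rangle={}&\int_{\partial}(E_1\wedge H_2-E_2\wedge H_1)\\&+i\omega\int E_1\cdot(\varepsilon_1-\varepsilon_2)E_2-H_1\cdot(\mu_1-\mu_2)H_2 .\end{aligned}\tag{2.1}$$

We use three known facts.

**Well-posedness.** If $\omega$ is non-resonant and $J\in L^2$, the problem $Pu=J$, $\iota^*E=0$ has a unique solution $u^J$, and $\|u^J\|_{H(\mathrm{curl})}\le C\|J\|_{L^2}$. This includes bounded coefficients on Lipschitz domains, by the compactness theorem in [18]. We write $u^f$ for the solution of $Pu=0$, $\iota^*E=f$.

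**Regularity.** If the medium, the boundary and $J$ are smooth, then $u^J$ is smooth up to the boundary [19]. Solutions of (1.1) satisfy an elliptic system with principal part $\mathrm{diag}(\Delta_g,\Delta_h)$. Hence distributional solutions are analytic wherever the medium is.

**Unique continuation.** In a smooth medium on a connected open set, a solution that vanishes on a nonempty open subset vanishes identically [15]. Extension by zero gives uniqueness from the Cauchy data $(\iota^*E,\iota^*H)$ on a smooth piece of boundary. Tangential traces are continuous across interfaces, so vanishing also propagates across a smooth interface between smooth media.

## 3. Proof of Theorem 1

We transform the two polarizations by different radial maps. In ray optics, separate control of the two polarizations appears in [4].

The function $s$ extends to a smooth odd function with $s'>0$ and $s(R)=R$. So $S(x)=s(r)\hat x$ is a diffeomorphism of $\overline{B_R}$, analytic if $m$ is. Put $c=((1+\psi^2)/m)^{1/2}$. Then $\varepsilon=c^2S^*I$, where $S^*I$ is the pullback of the vacuum permittivity. This proves regularity at the origin.

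The radial and tangential eigenvalues of $\varepsilon$, and the derivative of $c$, are given by
$$\varepsilon_{\rm rad}=\frac{c^2s^2}{r^2s'},\qquad \varepsilon_{\rm tan}=c^2s'=\frac{1+\psi^2-\psi'/\omega}{m},\qquad \frac{c'}{c}=-\omega\psi s'. \tag{3.1}$$

Let $Y$ be a spherical harmonic of degree $l\ge1$. Put $L=l(l+1)$, $Y_1=\nabla_{S^2}Y$ and $Y_2=\hat x\times Y_1$. For radial functions $f,k$,
$$\operatorname{curl}\frac{fY_2}{r}=-\frac{Lf}{r^2}Y\hat x-\frac{f'}{r}Y_1,\qquad \operatorname{curl}\Big(\frac{fY_1}{r}+kY\hat x\Big)=\frac{f'-k}{r}Y_2 .$$
Thus $E=fY_2/r$, $H=(i\omega m)^{-1}\operatorname{curl}E$ solves (1.1) for $r>0$ if
$$\Big(\frac{f'}{m}\Big)'+\omega^2\varepsilon_{\rm tan}f=\frac{Lf}{r^2m}. \tag{TE}$$
Likewise $H=fY_2/r$, $E=(i/\omega)\varepsilon^{-1}\operatorname{curl}H$ solves (1.1) if
$$\Big(\frac{f'}{\varepsilon_{\rm tan}}\Big)'+\omega^2mf=\frac{Lf}{r^2\varepsilon_{\rm rad}}. \tag{TM}$$
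The Cauchy data at $r=R$ are determined by $(f,f'/m)$ in the first case and by $(f,f'/\varepsilon_{\rm tan})$ in the second. In the vacuum both equations read $f_0''+\omega^2f_0=Lf_0/r^2$, with regular solution $f_0=rj_l(\omega r)$.

For (TE), take $f=m^{1/2}f_0$. By (3.1),
$$\frac{f'}{m}=\frac{f_0'+\omega\psi f_0}{m^{1/2}},\qquad \Big(\frac{f'}{m}\Big)'+\omega^2\varepsilon_{\rm tan}f=\frac{f_0''+\omega^2f_0}{m^{1/2}}=\frac{Lf}{r^2m}.$$

For (TM), take $f=c\,f_0(s)$. Then $f'/\varepsilon_{\rm tan}=(f_0'(s)-\omega\psi f_0(s))/c$, and
$$\begin{aligned}\Big(\frac{f'}{\varepsilon_{\rm tan}}\Big)'+\omega^2mf&=\frac{s'f_0''(s)+\omega^2(1+\psi^2-\psi'/\omega-\psi^2s')f_0(s)}{c}\\&=\frac{s'}{c}\,(f_0''+\omega^2f_0)(s)=\frac{Lf}{r^2\varepsilon_{\rm rad}} .\end{aligned}$$

In both cases $f=O(r^{l+1})$ and $f'=O(r^l)$. The fields are therefore bounded and solve (1.1) weakly across the origin. At $r=R$ we have $m=c=1$, $\psi=0$ and $s=R$. So these solutions have exactly the Cauchy data of the corresponding vacuum solutions.

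Non-resonance of the vacuum gives $f_0(R)\ne0$ and $f_0'(R)\neq0$. Hence the electric traces of our solutions include nonzero multiples of every $Y_1$ and $Y_2$, and span a dense space of tangential fields. If a solution in the medium (1.2) has $\iota^*E=0$, then (2.1) gives $\iota^*H=0$, and the solution vanishes. Thus $\omega$ is non-resonant for (1.2), and the two boundary maps agree by density.

If (1.2) is not birefringent, then $s'=s/r$. This forces $s=r$, $\psi=0$ and $m\equiv1$.

For the last assertion, take a ball $B_R$ in the vacuum region, so small that $\omega$ is non-resonant for it. Insert (1.2), with $m-1$ nonnegative, nonzero, compactly supported and small. Replacing the part of a solution inside $B_R$ gives a linear bijection between the solutions for the two media, and changes nothing outside $B_R$. So non-resonance and the boundary map are preserved. But $\operatorname{Vol}(M,h)$ increases by $\int(m^3-1)\,dx>0$, so the new medium is not a pullback of the old one. ∎

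**Remark 3.1.** Take $m=1+\delta(R^2-r^2)^3$ with $\delta\neq0$ small. Then $\varepsilon=\mu=I$ on $\partial B_R$, but the analytic function $\varepsilon_{\rm tan}/\varepsilon_{\rm rad}-1$ does not vanish to infinite order there. Theorem 5 of [5] (arXiv numbering) states that equal data and equal boundary values imply equal normal derivatives in boundary normal coordinates. The example shows that this needs a further hypothesis, such as (ii). We use no result from [5].

## 4. Oscillating-decaying solutions

Let $Q=\Sigma\times[0,\delta)$, where $\Sigma\subset\mathbb R^2$ is an open disc. Write $x=(x',z)$ and identify $\Sigma$ with $\{z=0\}$. Consider a smooth medium on $Q$.

A *quasi-solution* is a family $w=(E,H)$ of smooth fields, depending on $\tau\ge1$ and supported in a fixed compact subset of $Q$, such that:

- each derivative of $w$ is polynomially bounded in $\tau$;
- each derivative of $Pw$ is $O(\tau^{-\infty})$.

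Then $\operatorname{div}\varepsilon E$ and $\operatorname{div}\mu H$ are also $O(\tau^{-\infty})$. We write $O_*(\tau^{-k})$ for a term bounded by $C_N\tau^{-k}(1+\tau z)^{-N}$ for every $N$.

Fix $\xi\in\mathbb R^2\setminus0$. At each point of $\Sigma$ there are unique vectors
$$\zeta=(i\xi,-\lambda),\qquad \eta=(i\xi,-\kappa)$$
with $\varepsilon\zeta\cdot\zeta=0$, $\mu\eta\cdot\eta=0$ and $\operatorname{Re}\lambda,\operatorname{Re}\kappa>0$. Put $t=\tau z$ and $\nabla_0=(i\xi,\partial_t)$.

**Lemma 4.1.** *For each $\chi\in C_c^\infty(\Sigma)$ there is a quasi-solution of electric type,*
$$E=e^{i\tau\xi\cdot x'}\chi\,\zeta e^{-\lambda t}+O_*(\tau^{-1}),\qquad H=O_*(\tau^{-1}),$$
*and one of magnetic type,*
$$H=e^{i\tau\xi\cdot x'}\chi\,\eta e^{-\kappa t}+O_*(\tau^{-1}),\qquad E=\frac{\omega}{\tau}e^{i\tau\xi\cdot x'}\chi\,W(x',t)+O_*(\tau^{-2}).$$
*Here $W$ is smooth, rapidly decreasing in $t$, and independent of $\chi$ and $\omega$. With coefficients evaluated at $z=0$, it satisfies*
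$$\nabla_0\times W=i\mu\eta e^{-\kappa t},\qquad \nabla_0\cdot\varepsilon W=0. \tag{4.1}$$
*At each $x'$, two rapidly decreasing solutions of (4.1) differ by a multiple of $\zeta e^{-\lambda t}$.*

*Proof.* A *profile* is a smooth function $U(x',t)$, $t\geq 0$, supported over $\operatorname{supp}\chi$ and rapidly decreasing in $t$ with all derivatives. Let $\mathcal F^k$ be the space of formal series
$$e^{i\tau\xi\cdot x'}\sum_{j\ge0}\tau^{k-j}U_j(x',\tau z)$$
with scalar or vector profiles. Smooth coefficients act through their Taylor series in $z=t/\tau$. The operator $\nabla$ maps $\mathcal F^k$ to $\mathcal F^{k+1}$ and has leading part $\tau\nabla_0$.

The leading part of $L_\varepsilon=\operatorname{div}\varepsilon\nabla$ is $\tau^2\varepsilon_{33}(\partial_t+\lambda)(\partial_t-\bar\lambda)$. On profiles, the two factors have the right inverses
$$U\mapsto\int_0^te^{-\lambda(t-t')}U(t')\,dt',\qquad U\mapsto-\int_t^\infty e^{\bar\lambda(t-t')}U(t')\,dt'.$$
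Solving order by order gives a linear right inverse $R_\varepsilon:\mathcal F^k\to\mathcal F^{k-2}$ of $L_\varepsilon$.

For a vector series $v\in\mathcal F^k$, define
$$\Pi v=-\int_z^\infty v\times e_3\,dz,\qquad T_\varepsilon v=\Pi v-\nabla R_\varepsilon\operatorname{div}(\varepsilon\Pi v),$$
integrating term by term. Then $T_\varepsilon v\in\mathcal F^{k-1}$ and $\operatorname{div}(\varepsilon T_\varepsilon v)=0$. If $\operatorname{div}v=0$, then $\operatorname{curl}T_\varepsilon v=\operatorname{curl}\Pi v=v$. Define $L_\mu,R_\mu,T_\mu$ in the same way.

Let $\phi_0=\tau^{-1}\chi e^{i\tau\xi\cdot x'-\kappa t}$. Then $L_\mu\phi_0\in\mathcal F^0$. So $\phi=\phi_0-R_\mu L_\mu\phi_0$ satisfies $L_\mu\phi=0$ and $\phi-\phi_0\in\mathcal F^{-2}$. Set
$$H=\sum_{j\ge0}(\omega^2T_\mu\varepsilon T_\varepsilon\mu)^j\nabla\phi,\qquad E=i\omega T_\varepsilon\mu H .$$
The $j$th term lies in $\mathcal F^{-2j}$, so the sum is well defined, and $H=\nabla\phi-i\omega T_\mu\varepsilon E$. Both $\varepsilon E$ and $\mu H$ are divergence free. Taking curls shows that (1.1) holds formally.

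Borel summation in $1/\tau$ and a cutoff in $z$ now give the magnetic quasi-solution. The leading part of $T_\varepsilon$ acts pointwise in $x'$ and does not involve $\omega$. This gives the stated form of $E$, and (4.1) is the leading part of the equations. The electric type follows from the symmetry $(E,H,\varepsilon,\mu)\mapsto(H,-E,\mu,\varepsilon)$.

Finally, a rapidly decreasing solution of the homogeneous version of (4.1) equals $\nabla_0\varphi$ with $\varphi=-\int_t^\infty W_3$. Since $\nabla_0\cdot\varepsilon\nabla_0\varphi=0$, the function $\varphi$ is a multiple of $e^{-\lambda t}$. ∎

These leading terms are natural under changes of coordinates. Let $\Psi(x',z)=(x',0)+zv(x')+O(z^2)$ with $v_3>0$. The pullback of an electric-type field $E$ is
$$e^{i\tau\xi\cdot x'}\chi\,(i\xi,\zeta\cdot v)\,e^{t\zeta\cdot v}+O_*(\tau^{-1}). \tag{4.2}$$
This is the electric-type leading term for $\Psi^*\varepsilon$, with the same $\xi$ and $\chi$.

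## 5. Determination of Taylor series

Two smooth media on $Q$ are *matched at $\omega$* if all quasi-solutions $w_j=(E_j,H_j)$ of the respective media satisfy
$$\int_\Sigma E_1\wedge H_2-E_2\wedge H_1=O(\tau^{-\infty}). \tag{5.1}$$
This property survives shrinking $Q$. It also survives pulling back either medium by a diffeomorphism that fixes $\Sigma$ pointwise.

The *order* of a tensor on $Q$ is the largest $k\le\infty$ such that its $z$-derivatives of order less than $k$ vanish on all of $\Sigma$. We write $\exp_g(x',z)$ for the inward normal exponential map of $\Sigma$ in the metric $g$.

**Theorem 5.1.** *Let two smooth media be matched at $\omega$, and let $x_0\in\Sigma$. Assume one of the following:*

*(i) they are also matched at some $\omega'\ne\omega$;*

*(ii) $g_1$ and $h_1$ are not proportional on $T_{x_0}\Sigma$;*

*(iii) $g_j$ is conformal to $h_j$ for $j=1,2$;*

*(iv) $\mu_1=\mu_2$.*

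*Put $G=\exp_{h_2}\circ\exp_{h_1}^{-1}$. Then $G^*\varepsilon_2-\varepsilon_1$ and $G^*\mu_2-\mu_1$ vanish to infinite order on $\Sigma$ near $x_0$.*

Note that $G=\mathrm{id}$ in case (iv). We need one elementary lemma.

**Lemma 5.2.** *Let $F$ be a local diffeomorphism of the half-space fixing $\Sigma$ pointwise, and suppose $F-\mathrm{id}$ has finite order $n$. For every metric $h$, the $h$-trace-free part of $F^*h$ has order less than $n$.*

*Proof.* Write $F-\mathrm{id}=z^nV(x')+O(z^{n+1})$ with $V\not\equiv0$. An orientation-preserving conformal linear map that fixes a plane pointwise is the identity. This settles $n=1$. If $n\ge2$, then
$$F^*h-h=nz^{n-1}(V^\flat\otimes dz+dz\otimes V^\flat)+O(z^n).$$
The tensor in parentheses vanishes on $T\Sigma\times T\Sigma$, so it is a multiple of $h$ only where $V=0$. ∎

*Proof of Theorem 5.1.* Pull back medium $j$ by $\exp_{h_j}$. Then $h_j=dz^2+h_j'(x',z)$ and $G=\mathrm{id}$. Define
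$$F=\exp_{g_2}\circ\exp_{g_1}^{-1},\qquad a=F^*\varepsilon_2-\varepsilon_1,\qquad b=\mu_2-\mu_1,\qquad X=F-\mathrm{id}.$$
Shrink $Q$ so that these are defined and, in case (ii), so that the hypothesis holds at every point of $\Sigma$. Let $p,q,n$ be the orders of $a,b,X$. We have $n\ge1$, and it suffices to prove $p=q=n=\infty$.

**Step 1. An integral identity.** Write $\equiv$ for equality modulo $O(\tau^{-\infty})$. Put $D_j=\varepsilon_jE_j$ and $B_j=\mu_jH_j$, and extend all fields by zero to the half-space. By (2.1) and (5.1),
$$\int E_1\cdot D_2-D_1\cdot E_2\equiv\int H_1\cdot bH_2 .$$

Let $K$ be the homotopy operator of the family $F_\sigma=\mathrm{id}+\sigma X$, $0\le\sigma\le1$, so that $F^*-\mathrm{id}=dK+Kd$. For 2-forms $v_1,v_2$, regarded as vectors,
$$v_1\cdot Kv_2=\int_0^1\det\big(DF_\sigma\,v_1,\ v_2\circ F_\sigma,\ X\big)\,d\sigma .$$
Maxwell's equations give
$$F^*D_2-D_2\equiv dKD_2,\qquad F^*E_2-E_2\equiv dKE_2+i\omega KB_2 .$$
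Pair the first relation with $E_1$ and the second with $D_1$, subtract, and integrate by parts. There are no boundary terms, because $X=0$ on $\Sigma$. We obtain
$$I_a-I_b\equiv i\omega I_X, \tag{5.2}$$
where
$$I_a=\int E_1\cdot aF^*E_2,\qquad I_b=\int H_1\cdot bH_2,\qquad I_X=\int B_1\cdot KD_2-D_1\cdot KB_2 .$$

Take $w_1,w_2$ from Lemma 4.1, with parameters $(\xi,\chi_1)$ and $(-\xi,\chi_2)$. Denote the associated quantities by $\zeta_j,\eta_j,\lambda_j,\kappa_j,W_j$. The third component of $F_\sigma(x)$ is comparable to $z$. Substituting $z=t/\tau$ therefore gives the following upper bounds.

| Types of $w_1,w_2$ | $I_a$ | $I_b$ | $I_X$ |
|---|---|---|---|
| both electric | $\tau^{-p-1}$ | $\tau^{-q-3}$ | $\tau^{-n-2}$ |
| both magnetic | $\tau^{-p-3}$ | $\tau^{-q-1}$ | $\tau^{-n-2}$ |
| one of each | $\tau^{-p-2}$ | $\tau^{-q-2}$ | $\tau^{-n-1}$ |

**Step 2. Equal types give $p,q\ge n+1$.** Take two magnetic solutions. For finite $k\le q$, write $b=z^kb_k(x')+O(z^{k+1})$. Then
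$$\tau^{k+1}I_b\to\int_\Sigma\chi_1\chi_2\,\beta_k\,dx',\qquad \beta_k=\frac{k!\;\eta_1\cdot b_k\eta_2}{(\kappa_1+\kappa_2)^{k+1}} . \tag{5.3}$$

If $q<\infty$, then $\beta_q$ is nonzero for some $(x',\xi)$. To see this, define at every point of $Q$
$$\kappa_j=\big((h_j')^{-1}\xi\cdot\xi\big)^{1/2},\quad \rho_j=(\det h_j')^{1/2},\quad \eta_1=(i\xi,-\kappa_1),\quad \eta_2=(-i\xi,-\kappa_2).$$
Since $\mu_j=\rho_j\operatorname{diag}((h_j')^{-1},1)$, we have
$$\eta_1\cdot b\eta_2=(\kappa_1+\kappa_2)(\rho_2\kappa_2-\rho_1\kappa_1),\qquad \rho_j^2\kappa_j^2=h_j'(\xi^\perp,\xi^\perp),$$
where $\xi^\perp=(-\xi_2,\xi_1)$. So $\eta_1\cdot b\eta_2$ is a smooth positive multiple of $(h_2'-h_1')(\xi^\perp,\xi^\perp)$. The tensor $h_2'-h_1'$ has order exactly $q$, which proves the claim.

By (5.2) and the table, $q\ge\min(p+2,n+1)$.

For two electric solutions, change variables in $I_a$ by $\exp_{g_1}$. Both $g_1$ and $F^*g_2$ are then in boundary normal form. By (4.2) the same computation applies, and gives $p\ge\min(q+2,n+1)$. The two inequalities imply
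$$p,q\ge n+1. \tag{5.4}$$

If $n=\infty$, we are done. Suppose from now on that
$$X=z^nV(x')+O(z^{n+1}),\qquad V=(V',V_3)\not\equiv0 .$$
We derive a contradiction in each case. In case (iii), (5.4) shows that $F^*h_1$ is a multiple of $h_1$ modulo $O(z^{n+1})$. This contradicts Lemma 5.2.

**Step 3. Mixed types.** Put $\theta=V$ if $n=1$, and $\theta=0$ if $n\ge2$. On $\Sigma$ we have $DF_\sigma=I+\sigma\theta e_3^T$ and $1+\theta_3>0$. Suppose
$$v_1=e^{i\tau\xi\cdot x'}U_1+O_*(\tau^{-1}),\qquad v_2=e^{-i\tau\xi\cdot x'}U_2+O_*(\tau^{-1})$$
with profiles $U_j$. By dominated convergence,
$$\tau^{n+1}\int v_1\cdot Kv_2\to\int_\Sigma \mathcal C(U_1,U_2)\,dx',$$
where
$$\mathcal C(U_1,U_2)=\int_0^1\!\!\int_0^\infty t^ne^{-i\sigma t\xi\cdot\theta'}\det\big(U_1(t),\,U_2((1+\sigma\theta_3)t),\,V\big)\,dt\,d\sigma .$$
The factor $DF_\sigma$ has dropped out of the determinant because $\theta$ is parallel to $V$. For $\operatorname{Re}\ell_j>0$, direct integration gives
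$$\mathcal C(u_1e^{-\ell_1t},u_2e^{-\ell_2t})=N(\ell_1,\ell_2)\det(u_1,u_2,V), \tag{5.5}$$
with
$$N(\ell_1,\ell_2)=\begin{cases}n!\,(\ell_1+\ell_2)^{-n-1},&n\ge2,\\ (\ell_1+\ell_2)^{-1}\big(\ell_1+(1+V_3)\ell_2+i\xi\cdot V'\big)^{-1},&n=1.\end{cases}$$
In particular $N\ne0$.

For solutions of mixed types, (5.2) and (5.4) give $\tau^{n+1}I_X\to0$. Only the product of the two large fields contributes to this limit. The cutoffs are arbitrary, so
$$\det(\varepsilon_1\zeta_1,\mu_2\eta_2,V)=\det(\mu_1\eta_1,\varepsilon_2\zeta_2,V)=0 \tag{5.6}$$
at every point of $\Sigma$ and for every $\xi\neq0$.

Fix $x_*\in\Sigma$ with $V(x_*)\ne0$. Everything above holds in any oriented linear coordinates $x'$. Since $q\geq1$, we may therefore assume $\mu_1=\mu_2=I$ at $x_*$. At this point write
$$\varepsilon_1=\begin{pmatrix}A+\varepsilon_{33}\,yy^T&\varepsilon_{33}\,y\\ \varepsilon_{33}\,y^T&\varepsilon_{33}\end{pmatrix},\qquad \nu=(\varepsilon_{33}\,A\xi\cdot\xi)^{1/2},$$
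with $y\in\mathbb R^2$ and $A$ positive definite. Then
$$\varepsilon_1\zeta_1=(iA\xi-\nu y,\,-\nu),\qquad \mu_2\eta_2=(-i\xi,\,-|\xi|).$$
Write $[u,v]=u_1v_2-u_2v_1$. The real and imaginary parts of the first determinant in (5.6) give
$$V_3[A\xi,\xi]=\nu|\xi|\,[y,V'], \tag{5.7}$$
$$|\xi|\,[A\xi,V']+\nu\,[\xi,V'-V_3y]=0. \tag{5.8}$$

If $V_3=0$, then (5.8), applied to two independent eigenvectors of $A$, gives $V'=0$. Hence $V_3\ne0$. Equation (5.7) for one eigenvector gives $[y,V']=0$. Then (5.7) gives $[A\xi,\xi]=0$ for all $\xi$. We conclude that, at $x_*$,
$$V_3\ne0,\qquad A=\alpha_1I\ \text{ with }\alpha_1>0,\qquad [y,V']=0. \tag{5.9}$$

The restriction of $g_1=(\det\varepsilon_1)\varepsilon_1^{-1}$ to $T_{x_*}\Sigma$ is $(\det\varepsilon_1)A^{-1}$. By (5.9) it is proportional to the restriction of $h_1$. This is a contradiction in case (ii).

**Step 4. The dependence on frequency.** Rotate $x'$ so that $y$ and $V'(x_*)$ are multiples of $e_1$. Take two magnetic solutions with $\xi=(1,0)$. By Lemma 4.1,
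$$\tau^{n+2}I_X\to\omega\int_\Sigma\chi_1\chi_2\,\gamma\,dx',$$
where
$$\gamma=\mathcal C(\mu_1\eta_1e^{-\kappa_1t},\varepsilon_2W_2)-\mathcal C(\varepsilon_1W_1,\mu_2\eta_2e^{-\kappa_2t})$$
is continuous on $\Sigma$. Also $I_a=O(\tau^{-n-4})$. So (5.2) and (5.3) give
$$\beta_{n+1}=-i\omega^2\gamma\quad\text{on }\Sigma. \tag{5.10}$$

Neither $\beta_{n+1}$ nor $\gamma$ depends on $\omega$. In case (i), equation (5.10) holds for two values of $\omega^2$. In case (iv), $\beta_{n+1}=0$. In both cases $\gamma=0$.

We finish by showing that $\gamma(x_*)\ne0$. At $x_*$ we have $\varepsilon_1e_2=\alpha_1e_2$. Since $p\ge1$, we also have $\varepsilon_2=DF\,\varepsilon_1DF^T/\det DF$ there. Both $DF$ and $DF^T$ fix $e_2$, so $\varepsilon_2e_2=\alpha_2e_2$ with $\alpha_2>0$. Furthermore,
$$\eta_1=(i,0,-1),\quad \eta_2=(-i,0,-1),\quad \eta_1\times e_2=-i\eta_1,\quad \eta_2\times e_2=i\eta_2 .$$
Hence $-e_2e^{-t}$ and $e_2e^{-t}$ solve (4.1) for $j=1$ and $j=2$ respectively.

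By Lemma 4.1, the actual profiles $W_j$ differ from these by multiples of $\zeta_je^{-\lambda_jt}$. Those multiples contribute nothing to $\gamma$, by (5.5) and (5.6). Therefore
$$\begin{aligned}\gamma(x_*)&=N(1,1)\big(\alpha_2\det(\eta_1,e_2,V)+\alpha_1\det(e_2,\eta_2,V)\big)\\&=N(1,1)\big((\alpha_2-\alpha_1)V_1+i(\alpha_1+\alpha_2)V_3\big).\end{aligned}$$
This is nonzero because $V$ is real and $V_3\ne0$. The contradiction completes the proof. ∎

## 6. From boundary data to matching

A *common region* for two media is a connected open set $\mathcal W$, contained in both interiors after an identification that is the identity on the measured boundary, such that:

- the media agree a.e. on $\mathcal W$;
- $\mathcal W$ contains a one-sided neighbourhood of a nonempty open set $\Gamma'\subset\Gamma$;
- every solution of (1.1) in $\mathcal W$ with zero Cauchy data on $\Gamma'$ vanishes.

Part (b) of the next lemma is the Runge approximation argument in dual form.

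**Lemma 6.1.** *Suppose $\Lambda_1^{\omega,\Gamma}=\Lambda_2^{\omega,\Gamma}$, in the setting of Theorem 3 or for smooth media on manifolds.*

*(a) The media are matched at $\omega$ near every point of $\Gamma$ near which both are smooth.*

*(b) If $\mathcal W$ is a common region and $J\in L^2$ vanishes outside $\mathcal W$, then $u_1^J=u_2^J$ in $\mathcal W$.*

*(c) Let a smooth surface divide a coordinate neighbourhood $\mathcal U\Subset\Omega$ into sides $\mathcal U_\pm$. Suppose $\mathcal U_-$ lies in a common region, and both media are smooth on $\mathcal U_+$ up to the surface. Then the media on $\mathcal U_+$ are matched at $\omega$ along the surface.*

*Proof.* (a) Let $w_j$ be quasi-solutions and put $f_j=\iota^*E_j$. By well-posedness, $u_j^{f_j}-w_j=O(\tau^{-\infty})$ in $H(\mathrm{curl})$. So the integral in (5.1) equals
$$\pm\int_\Gamma f_1\wedge\Lambda_2f_2-f_2\wedge\Lambda_1f_1$$
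modulo $O(\tau^{-\infty})$. This vanishes, by $\Lambda_1=\Lambda_2$ and by (2.1) for a single medium.

(b) For $f\in C_c^\infty(\Gamma')$, the solutions $u_1^f$ and $u_2^f$ have the same Cauchy data on $\Gamma'$. Hence they agree in $\mathcal W$. By (2.1),
$$\int_{\Gamma'} f\wedge H_j^J=-\langle J,u_j^f\rangle,$$
and the right side does not depend on $j$. So $u_1^J-u_2^J$ has zero Cauchy data on $\Gamma'$. It solves (1.1) in $\mathcal W$ and therefore vanishes there.

(c) Extend the quasi-solutions $w_j$ to $\mathcal U_-$ by even reflection in coordinates that flatten the surface. The extensions are Lipschitz and compactly supported. The sources $J_j=1_{\mathcal U_-}P_jw_j$ are polynomially bounded in $L^2$, and $u_j^{J_j}-w_j=O(\tau^{-\infty})$ in $L^2$. By (b) and (2.1),
$$\langle J_1,w_2\rangle\equiv\langle J_1,u_2^{J_2}\rangle=\langle J_1,u_1^{J_2}\rangle=\langle J_2,u_1^{J_1}\rangle\equiv\langle J_2,w_1\rangle .$$
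Now apply (2.1) on $\mathcal U_-$, where the media agree. This gives (5.1). ∎

## 7. Proof of Theorem 3

We proceed from cell to cell, as in [7].

Let $Z$ be the union of the exceptional sets of all the coefficients. By stratification of subanalytic sets [3], $Z$ is an analytic surface outside a closed subanalytic subset $Z'$ of dimension at most 1. Call the components of $\Omega\setminus Z$ *cells*. Two cells are *adjacent* if they contain the two sides of a small neighbourhood of a point of $\Omega\cap(Z\setminus Z')$. Since $\Omega\setminus Z'$ is connected, any two cells are joined by a finite chain of adjacent cells.

Some cell $C_0$ contains a one-sided neighbourhood of a point of $\Gamma$. If $\Gamma\not\subset Z$, take a point of $\Gamma\setminus Z$. Otherwise take a point of $\Gamma\setminus Z'$, near which the surfaces $\Gamma$ and $Z$ coincide.

*Claim.* Suppose the media on a cell $C$ are matched, at the given frequencies, along a smooth piece of $\partial C$. Then they agree on $C$.

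In case (a), Theorem 5.1(iv) shows that $\varepsilon_1$ and $\varepsilon_2$ have the same Taylor series at a point of that piece. In case (b), Theorem 5.1(i) gives equality of the Taylor series of both coefficients after pullback by $G$. Both $h_j$ are conformal to the Euclidean metric, so $G$ is conformal to infinite order. By Lemma 5.2, $G-\mathrm{id}$ vanishes to infinite order. So the Taylor series agree without pullback. In both cases the claim follows by analyticity.

By Lemma 6.1(a), the media agree on $C_0$. Suppose they agree on the cells $C_0,\dots,C_k$ of a chain. The union of these cells, together with small neighbourhoods of the crossing points between them, is a common region by unique continuation. Lemma 6.1(c) and the claim show that the media agree on $C_{k+1}$. By induction they agree on every cell. ∎

## 8. Proof of Theorem 2

By Lemma 6.1(a), Theorem 5.1 and analyticity, there is an analytic diffeomorphism $G:\mathcal W_1\to\mathcal W_2$ between connected one-sided open neighbourhoods of some $\Gamma'\subset\Gamma$. It carries one medium to the other and extends by the identity to $\Gamma'$.

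Fix a ball $B\Subset\mathcal W_1$, and transport sources to $M_2$ by $G$. Lemma 6.1(b) gives
$$G^*E_2^J=E_1^J\quad\text{in }\mathcal W_1,\qquad J\in C_c^\infty(B).$$
We extend $G$ by using these fields to label points. This idea comes from the scalar theory [11, 10].

**Lemma 8.1.** *Let $x\neq y$ be interior points of an analytic medium, and let $B$ be an interior ball. The map $J\mapsto(E^J(x),E^J(y))$ sends $C_c^\infty(B)$ onto $\mathbb C^3\times\mathbb C^3$.*

*Proof.* Suppose $v\cdot E^J(x)+v'\cdot E^J(y)=0$ for all $J\in C_c^\infty(B)$. By interior regularity, the formula
$$\langle J,(\mathbf e,\mathbf h)\rangle=v\cdot E^J(x)+v'\cdot E^J(y),\qquad J\in C_c^\infty(\operatorname{int}M),$$
defines a distribution $(\mathbf e,\mathbf h)$. Taking $J=Pw$ with $w$ compactly supported gives
$$P(\mathbf e,\mathbf h)=(v\delta_x+v'\delta_y,\,0).$$
The distribution vanishes in $B$ and is analytic off $\{x,y\}$. So it is supported in $\{x,y\}$.

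Near $x$, the fields $\mathbf e$ and $\mathbf h$ are finite sums of derivatives of $\delta_x$. Let $k$ and $l$ be their orders as distributions, with $-\infty$ for zero. We have
$$\operatorname{curl}\mathbf e=i\omega\mu\mathbf h,\qquad i\omega\operatorname{div}\varepsilon\mathbf e=\operatorname{div}(v\delta_x),$$
$$\operatorname{curl}\mathbf h=v\delta_x-i\omega\varepsilon\mathbf e,\qquad \operatorname{div}\mu\mathbf h=0 .$$
The operators $(\operatorname{curl},\operatorname{div}\varepsilon)$ and $(\operatorname{curl},\operatorname{div}\mu)$ have injective principal symbols. So they raise the order of such a distribution by exactly one. Hence
$$k+1\le\max(l,1),\qquad l+1\le\max(k,0).$$
If $l\ge0$, these give $k\ge l+1$ and $l\ge k+1$, which is impossible. Thus $\mathbf h=0$ near $x$. Then $\mathbf e=(i\omega)^{-1}\varepsilon(x)^{-1}v\,\delta_x$ is curl free, which forces $v=0$. In the same way $v'=0$. ∎

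Call an analytic diffeomorphism $\varphi$ between open subsets of the two interiors *admissible* if
$$\varphi^*g_2=g_1,\qquad \varphi^*h_2=h_1,\qquad \varphi^*E_2^J=E_1^J\ \text{ for all }J\in C_c^\infty(B).$$
By Lemma 8.1 for $M_2$, two admissible maps agree wherever both are defined. By Lemma 8.1 for $M_1$, they cannot send distinct points to the same point. So the union of all admissible maps is an admissible map $\Phi:\mathcal O\to\operatorname{int}M_2$, and it extends $G$.

We show that $\mathcal O$ is closed in $\operatorname{int}M_1$. Suppose that $x_k\in\mathcal O$ converges to an interior point $x\notin\mathcal O$. After passing to a subsequence, $y_k=\Phi(x_k)$ converges to some $y\in M_2$, and $d\Phi_{x_k}$ converges to a linear isometry $T$. Then
$$E_1^J(x)=T^*E_2^J(y)\qquad\text{for all }J\in C_c^\infty(B).$$

If $y\in\partial M_2$, the boundary condition confines the right side to a one-dimensional space. This contradicts Lemma 8.1, so $y$ is an interior point. Also $y\notin\mathcal W_2$, since otherwise injectivity gives $x=G^{-1}(y)\in\mathcal O$. Thus $x\notin\overline B$ and $y\notin G(\overline B)$.

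Choose $r>0$ such that, for large $k$, the $g_j$-geodesic balls of radius $r$ about $x_k$ and $y_k$ are normal balls in the interiors and avoid these source regions. All the fields are analytic on these balls. The analytic diffeomorphism
$$\exp_{y_k}\circ\, d\Phi_{x_k}\circ\exp_{x_k}^{-1}$$
between them agrees with the isometry $\Phi$ near $x_k$. By analytic continuation it is admissible. Its domain contains $x$ when $k$ is large, which is a contradiction.

Hence $\mathcal O=\operatorname{int}M_1$. Exchanging the two media shows that $\Phi$ is onto $\operatorname{int}M_2$.

An isometry of the interiors preserves the distance to the boundary and its gradient flow. In the boundary normal coordinates of $g_1$ and $g_2$ it therefore has the form $(x',z)\mapsto(\Phi_\partial(x'),z)$, where $\Phi_\partial$ is an analytic diffeomorphism of the boundaries. So $\Phi$ extends analytically to $M_1$. Finally, $\Phi_\partial$ is the identity on $\Gamma'$, and hence on the connected set $\Gamma$. ∎

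## References

1. G. Alessandrini, M. V. de Hoop, R. Gaburro, *Uniqueness for the electrostatic inverse boundary value problem with piecewise constant anisotropic conductivities*, Inverse Problems 33 (2017).
2. T. Arens, J. Sylvester, *Born non-scattering electromagnetic media*, J. Inverse Ill-Posed Probl., doi:10.1515/jiip-2016-0054.
3. E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).
4. A. Danner, T. Tyc, U. Leonhardt, *Controlling birefringence in dielectrics*, Nature Photonics 5 (2011).
5. S. Holman, V. Torega, *Boundary recovery of anisotropic electromagnetic parameters for the time harmonic Maxwell's equations*, J. Geom. Anal. 34 (2024), 68; arXiv:2303.06688.
6. C. Kenig, M. Salo, G. Uhlmann, *Inverse problems for the anisotropic Maxwell equations*, Duke Math. J. 157 (2011).
7. R. Kohn, M. Vogelius, *Determining conductivity by boundary measurements II. Interior results*, Comm. Pure Appl. Math. 38 (1985).
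8. R. Kuan, Y.-H. Lin, M. Sini, *The enclosure method for the anisotropic Maxwell system*, SIAM J. Math. Anal. 47 (2015).
9. Y. Kurylev, M. Lassas, E. Somersalo, *Maxwell's equations with a polarization independent wave velocity: direct and inverse problems*, J. Math. Pures Appl. 86 (2006).
10. M. Lassas, T. Liimatainen, M. Salo, *The Poisson embedding approach to the Calderón problem*, Math. Ann. 377 (2020).
11. M. Lassas, M. Taylor, G. Uhlmann, *The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary*, Comm. Anal. Geom. 11 (2003).
12. J. Lee, G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989).
13. G. Liu, *Determining anisotropic real-analytic metric from boundary electromagnetic information*, arXiv:1909.12803.
14. G. Nakamura, G. Uhlmann, J.-N. Wang, *Oscillating-decaying solutions, Runge approximation property for the anisotropic elasticity system and their applications to inverse problems*, J. Math. Pures Appl. 84 (2005).
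15. T. Nguyen, J.-N. Wang, *Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media*, Proc. Amer. Math. Soc. 140 (2012).
16. P. Ola, L. Päivärinta, E. Somersalo, *An inverse boundary value problem in electrodynamics*, Duke Math. J. 70 (1993).
17. OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, September 2026.
18. C. Weber, *A local compactness theorem for Maxwell's equations*, Math. Methods Appl. Sci. 2 (1980).
19. C. Weber, *Regularity theorems for Maxwell's equations*, Math. Methods Appl. Sci. 3 (1981).
20. *The Calderón problem for piecewise polynomial anisotropic conductivities on partitions with many flat faces*, arXiv:2606.15977.
21. *A sharp regularity threshold for uniqueness in Riemannian Calderón-type problems*, arXiv:2605.21705.
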